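\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A short proof that the rotating regular polygon\\ minimizes the action among simple choreographies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Barutello and Terracini proved in 2003 that, for $n$ equal masses in $\RR^d$ with an attractive potential $1/r^\alpha$, the simple choreography of least action is the rotating regular $n$-gon. We give a short proof of this theorem for all $n,d\geq 2$ and $\alpha>0$, including the description of all the minimizers. The only inequalities it takes for granted are those of Cauchy--Schwarz and Jensen. It uses no Fourier series, Poincar\'e inequality, eigenvalue problem or auxiliary weights. The main step is that a bound on the mean square chords of a loop improves itself when each time shift is compared with its double.
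\end{abstract}

{\bf Subj-class:} Dynamical Systems, Variational Methods.

{\bf MSC-class:} 70F10, 70G75, 26D10.

\section{Introduction}

Since the discovery of a variational proof for the figure eight \cite{CM}, many periodic orbits of the $n$-body problem have been obtained as minimizers of the action under a symmetry constraint (see \cite{CGMS,FT}). This note concerns the minimizer under the choreography constraint alone.

Consider $n\geq 2$ unit masses $q_1,\ldots,q_n$ in $\RR^d$, subject to
\begin{equation}
\label{newton}
\ddot q_i=-\alpha\sum_{j\neq i}\frac{q_i-q_j}{|q_i-q_j|^{\alpha+2}},\qquad \alpha>0 .
\end{equation}
Put $\tau=2\pi/n$. The motion is a \emph{simple choreography} if $q_i(t)=x(t+(i-1)\tau)$ for a single $2\pi$-periodic loop $x$. Its Lagrangian action over one period is then $n$ times
\begin{equation}
\label{action}
\A(x)=\frac12\int_0^{2\pi}|\dot x(t)|^2\,dt+\frac12\sum_{h=1}^{n-1}\int_0^{2\pi}\frac{dt}{|x(t+h\tau)-x(t)|^\alpha},
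\end{equation}
and the collisionless loops form the set
\[
\Lambda=\{x\in H^1_{2\pi}(\RR,\RR^d):\ x(t+h\tau)\neq x(t)\ \text{ for } t\in\RR,\ 1\leq h\leq n-1\}.
\]
We shall prove the main result of Barutello and Terracini \cite[Theorem 1]{BT} in the following explicit form.

\begin{theorem}
\label{thm1}
Let $n\geq2$, $d\geq 2$, $\alpha>0$, and set
\[
\sigma=\sum_{h=1}^{n-1}\Big(2\sin\frac{\pi h}{n}\Big)^{-\alpha},\qquad
R=\Big(\frac{\alpha\sigma}{2}\Big)^{\frac{1}{\alpha+2}}.
\]
The functional $\A$ has an absolute minimum on $\Lambda$, equal to $\pi(1+2/\alpha)R^2$. The minimizers are exactly the circles
\begin{equation}
\label{circle}
x(t)=c+a\cos t+b\sin t,\qquad a,b,c\in\RR^d,\quad |a|=|b|=R,\quad a\cdot b=0 .
\end{equation}
Each of them is a relative equilibrium solution of \eqref{newton} whose configuration is a regular $n$-gon.
\end{theorem}

In particular every minimizer is planar and rigid, and has minimal period $2\pi$.

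The theorem does not follow from a comparison of central configurations as in \cite{CD}. Indeed, for $n\geq4$ and $d\geq3$ the regular polygon does not minimize the Newtonian potential at fixed moment of inertia \cite{P,M}. The proof in \cite{BT} applies Jensen's inequality and then passes to a weighted sum of mean square distances, with weights obtained from a constrained minimum problem. This sum is compared with the kinetic energy by diagonalizing a circulant matrix and solving a periodic eigenvalue problem. Chenciner and F\'ejoz \cite{CF} extended that scheme to other relative equilibria, and Castaneira, Padilla and S\'anchez-Morgado \cite{CPS} to a continuum of bodies.

The simplest earlier proof that we know is due to Zhao and Wang \cite{ZW}; it is the case $M=0$ of their theorem on two fixed centers. They replace the eigenvalue problem with the inequality
\begin{equation}
\label{intro}
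\int_0^{2\pi}|x(t+s)-x(t)|^2\,dt\leq 4\sin^2\frac s2\int_0^{2\pi}|\dot x(t)|^2\,dt ,
\end{equation}
which they prove by Fourier series. They then distribute the kinetic energy among the $n-1$ distances with suitably chosen weights, solve $n-1$ minimum problems, and check that one circle solves them all. Inequality \eqref{intro} is older. It is Theorem 2.2 of Abrams, Cantarella, Fu, Ghomi and Howard \cite{ACFGH}, and it has its origin in the work of L\"uk\H{o} \cite{L}; see also \cite{EHL}.

We simplify both halves of this argument. First, we obtain \eqref{intro} directly from the fundamental theorem of calculus and the Cauchy--Schwarz inequality. To our knowledge this proof is new. Second, we do not distribute the kinetic energy at all: we compare each loop with the circle that has the same kinetic energy. This is the comparison made in \cite{L,ACFGH,EHL} for curves of fixed length, with the kinetic energy in the role of the length.

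Section \ref{sec2} fixes the notation, Section \ref{sec3} proves \eqref{intro} and treats its equality case, and Section \ref{sec4} deduces Theorem \ref{thm1}. Section \ref{sec5} contains comments that the proof does not need.

\section{Preliminaries}
\label{sec2}

For $2\pi$-periodic square integrable functions $y,z:\RR\to\RR^d$ we write
\[
\langle y,z\rangle=\frac1{2\pi}\int_0^{2\pi}y(t)\cdot z(t)\,dt,\qquad
\|y\|=\langle y,y\rangle^{1/2},\qquad y_s(t)=y(t+s).
\]
Time shifts preserve the scalar product: $\langle y_s,z_s\rangle=\langle y,z\rangle$. The chord of the unit circle subtending an angle $s$ has length
\[
\ell(s)=2\,|\sin (s/2)|,\qquad\text{and}\qquad \ell(s)^2=2-2\cos s=\int_0^s2\sin p\,dp .
\]
If $y$ is continuous and never zero, Jensen's inequality for the strictly convex function $u\mapsto u^{-\alpha/2}$ gives
\begin{equation}
\label{jensen}
\frac1{2\pi}\int_0^{2\pi}\frac{dt}{|y(t)|^{\alpha}}\geq\|y\|^{-\alpha},
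\end{equation}
with equality exactly when $|y(t)|$ is constant.

\section{An inequality for chords}
\label{sec3}

\begin{proposition}
\label{prop1}
If $x\in H^1_{2\pi}(\RR,\RR^d)$, then $\|x_s-x\|\leq\ell(s)\,\|\dot x\|$ for all $s\in\RR$.
\end{proposition}

\begin{proof}
Both sides are even and $2\pi$-periodic in $s$, so let $0<s\leq\pi$. Since $x_s-x=\int_0^s\dot x_p\,dp$, we have
\begin{equation}
\label{key}
\begin{split}
\|x_s-x\|^2&=\int_0^s\langle x_s-x,\dot x_p\rangle\,dp\\
&=\int_0^s\langle x_{s-p}-x_{-p},\dot x\rangle\,dp
=\int_0^s\langle x_p-x_{-p},\dot x\rangle\,dp .
\end{split}
\end{equation}
The second equality is a time shift by $-p$. The third is the substitution $p\mapsto s-p$ in the term containing $x_{s-p}$.

The first line of \eqref{key} gives $\|x_s-x\|\leq s\|\dot x\|$, so the best constant
\[
\rho=\sup_{0<s\leq\pi}\frac{\|x_s-x\|}{\ell(s)}
\]
is finite. By evenness and periodicity, $\|x_s-x\|\leq\rho\,\ell(s)$ for every real $s$. In particular $\|x_p-x_{-p}\|=\|x_{2p}-x\|\leq2\rho\sin p$ for $0\leq p\leq\pi$. Hence \eqref{key} and the Cauchy--Schwarz inequality give
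\[
\|x_s-x\|^2\leq\rho\,\|\dot x\|\int_0^s2\sin p\,dp=\rho\,\|\dot x\|\,\ell(s)^2,\qquad 0<s\leq\pi .
\]
Thus $\rho^2\leq\rho\|\dot x\|$, and so $\rho\leq\|\dot x\|$.
\end{proof}

The next statement is needed only to show that there are no minimizers besides the circles.

\begin{proposition}
\label{prop2}
If equality holds in Proposition \ref{prop1} for some $s\in(0,\pi]$, then $x(t)=c+a\cos t+b\sin t$ with $a,b,c\in\RR^d$.
\end{proposition}

\begin{proof}
For $0\leq p\leq s$, Proposition \ref{prop1} gives
\[
\langle x_p-x_{-p},\dot x\rangle\leq\|x_p-x_{-p}\|\,\|\dot x\|\leq2\sin p\,\|\dot x\|^2 .
\]
The two outer terms are continuous in $p$. By \eqref{key} and the hypothesis, they have the same integral over $[0,s]$. So both inequalities are equalities for every $p\in[0,s]$, which means that
\begin{equation}
\label{eq}
x(t+p)-x(t-p)=2\sin p\;\dot x(t)
\end{equation}
for almost every $t$. Taking $p=s/2$ shows that $\dot x$ is as regular as $x$. Hence $x$ is smooth and \eqref{eq} holds for all $t$. Differentiating \eqref{eq} three times in $p$ at $p=0$ gives $\dddot x=-\dot x$, and the claim follows.
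\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec4}

Let $g(r)=r^2+\sigma r^{-\alpha}$ for $r>0$. Since $g'(r)=2r^{-\alpha-1}(r^{\alpha+2}-R^{\alpha+2})$, the function $g$ has its only minimum at $R$, and $g(R)=(1+2/\alpha)R^2$.

Every $x\in\Lambda$ is nonconstant, so $\|\dot x\|>0$. By \eqref{jensen} and Proposition \ref{prop1},
\begin{equation}
\label{chain}
\frac{\A(x)}{\pi}\ \geq\ \|\dot x\|^2+\sum_{h=1}^{n-1}\|x_{h\tau}-x\|^{-\alpha}\ \geq\ g(\|\dot x\|)\ \geq\ g(R).
\end{equation}
A circle \eqref{circle} has constant speed $R$ and constant mutual distances $R\,\ell(h\tau)>0$. It therefore belongs to $\Lambda$ and has action $\pi g(R)$, so it is an absolute minimizer.

Conversely, a minimizer $x$ gives equality at each step of \eqref{chain}. By the last step, $\|\dot x\|=R$. By the middle step with $h=1$ and Proposition \ref{prop2}, $x(t)=c+a\cos t+b\sin t$. By the first step, the vector
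\[
x(t+\tau/2)-x(t-\tau/2)=\ell(\tau)\,\dot x(t)
\]
has constant length. Hence $|b\cos t-a\sin t|=R$ for all $t$. The values $t=0,\ \pi/2,\ \pi/4$ give $|a|=|b|=R$ and $a\cdot b=0$.

Finally, identify the plane of the circle \eqref{circle} with $\CC$, so that $x(t)=Re^{it}$. The bodies form a uniformly rotating regular $n$-gon. The force on the body at $x(t)$ is
\[
-\alpha\,x(t)\sum_{h=1}^{n-1}\frac{1-e^{ih\tau}}{(R\,\ell(h\tau))^{\alpha+2}}
=-\frac{\alpha\sigma}{2R^{\alpha+2}}\,x(t)=\ddot x(t),
\]
because the imaginary parts cancel under $h\mapsto n-h$ and $1-\cos h\tau=\ell(h\tau)^2/2$. So \eqref{newton} holds. \qed

\section{Further comments}
\label{sec5}

\emph{Other proofs of Proposition \ref{prop1}.} The proofs in \cite{EHL,ZW} and the first proof in \cite{ACFGH} combine Parseval's identity with the estimate $|\sin k\theta|\leq|k||\sin\theta|$. Once the theory of Fourier series is granted, they are about as long as ours. The saving in Section \ref{sec3} is that this theory is not required, while Section \ref{sec4} removes steps from the earlier arguments outright.

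The closest relative of our argument is the second proof in \cite{ACFGH}, adapted from \cite{L}. With $f(s)=\|x_s-x\|^2$, it starts from the four-point inequality $f(s)\leq f(u)+\sqrt{f(s+u)f(s-u)}$. It lets $u\to0$ to obtain a second order differential inequality for $\log f$, and concludes with the maximum principle. The estimate $f'(s)\leq\|\dot x\|\sqrt{f(2s)}$ contained in \eqref{key} can be viewed as the opposite limit $u\to s$. It is of first order, and a single integration finishes the proof.

\medskip
\emph{Other potentials.} Replace the $h$-th potential term in \eqref{action} by $F_h(|x(t+h\tau)-x(t)|^2)$, where $F_h$ is convex and nonincreasing on $(0,\infty)$. Jensen's inequality and Proposition \ref{prop1} still show that the action of $x\in\Lambda$ is at least that of a circle of radius $\|\dot x\|$, traversed once at constant speed. The power law serves only to locate the best radius.

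\medskip
\emph{The radius.} Our value of $R$ agrees with the one in \cite{ZW}. The formula in the July 2003 preprint of \cite{BT} differs from it by a normalization factor. The last computation of Section \ref{sec4} confirms the value given here.

\begin{thebibliography}{99}

\bibitem{ACFGH} A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi and R. Howard, Circles minimize most knot energies, \emph{Topology} 42 (2003), 381--394; arXiv:math/0105138.

\bibitem{BT} V. Barutello and S. Terracini, Action minimizing orbits in the $n$-body problem with simple choreography constraint, \emph{Nonlinearity} 17 (2004), 2015--2039; arXiv:math/0307088.

\bibitem{CPS} R. Castaneira, P. Padilla and H. S\'anchez-Morgado, Continuous choreographies as limiting solutions of $N$-body type problems with weak interaction, \emph{SIGMA} 12 (2016), 104.

\bibitem{CD} A. Chenciner and N. Desolneux, Minima de l'int\'egrale d'action et \'equilibres relatifs de $n$ corps, \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1209--1212; correction, 327 (1998), 193.

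\bibitem{CF} A. Chenciner and J. F\'ejoz, Unchained polygons and the $N$-body problem, \emph{Regul. Chaotic Dyn.} 14 (2009), 64--115; arXiv:0807.0427.

\bibitem{CGMS} A. Chenciner, J. Gerver, R. Montgomery and C. Sim\'o, Simple choreographic motions of $N$ bodies: a preliminary study, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002, 287--308.

\bibitem{CM} A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, \emph{Ann. of Math.} 152 (2000), 881--901.

\bibitem{EHL} P. Exner, E. M. Harrell and M. Loss, Inequalities for means of chords, with application to isoperimetric problems, \emph{Lett. Math. Phys.} 75 (2006), 225--233; arXiv:math-ph/0508060.

\bibitem{FT} D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, \emph{Invent. Math.} 155 (2004), 305--362.

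\bibitem{L} G. L\"uk\H{o}, On the mean length of the chords of a closed curve, \emph{Israel J. Math.} 4 (1966), 23--32.

\bibitem{M} R. Moeckel, On central configurations, \emph{Math. Z.} 205 (1990), 499--517.

\bibitem{P} F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, \emph{Arch. Rational Mech. Anal.} 97 (1987), 59--74.

\bibitem{ZW} F. Zhao and Z. Wang, Action minimizing orbits in the 2-center problems with simple choreography constraint, arXiv:1911.01566 (2019).

\end{thebibliography}

\end{document}
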